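\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{rmks}[subsection]{Remarks}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\LL}{\mathbb L}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sD}{\mathcal D}
\newcommand{\sI}{\mathcal I}
\newcommand{\sN}{\mathcal N}
\newcommand{\sO}{\mathcal O}
\newcommand{\age}{\operatorname{age}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cris}{_{\mathrm{crys}}}
\newcommand{\rig}{_{\mathrm{rig}}}
\newcommand{\eps}{\varepsilon}

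\begin{document}

\title[Second order congruences for theta divisors]{On Second Order Congruences for Theta Divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Serre predicted that the motives of two theta divisors on an abelian variety agree modulo the Lefschetz motive $\LL$. In every dimension and characteristic, we compute modulo $\LL^2$ the motive of a degenerate theta divisor with simplicial Delaunay decomposition. This reduces Serre's statement for such divisors to their abelian part, and proves it, even modulo $\LL^2$, in the maximally degenerate case. We show that the components of these divisors can be of general type; the required cycles come from the Hodge conjecture for CM abelian varieties. For an arbitrary symmetric theta divisor on an abelian variety over $\F_q$, $q$ odd, we also prove that the congruence of Berthelot, Bloch and Esnault holds modulo $q^2$ on one eigenspace of $-1$. Serre's conjecture for an arbitrary abelian variety is not proved here.
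\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $k$ be a perfect field. For a separated $k$-scheme of finite type $Y$, let $[Y]$ be its class in the Grothendieck ring of effective Chow motives with rational coefficients, and let $\LL$ be the class of the affine line. If $\Theta$ and $\Theta'$ are effective divisors defining principal polarizations on the same abelian variety, Serre conjectured that
\begin{equation}\label{serre}
[\Theta]\equiv[\Theta'] \mod \LL .
\end{equation}
For $k=\F_q$ this implies $|\Theta(\F_q)|\equiv|\Theta'(\F_q)|$ mod $q$. The latter congruence was proved by Berthelot, Bloch and Esnault \cite[Theorem 1.4]{BBE}, and it motivated their theory of Witt vector cohomology.

Much less is known about \eqref{serre} itself. Heinloth \cite{He} showed that it fails in the Grothendieck ring of varieties. For smooth $\Theta$, Diaz \cite{Di} isolated the part of the motive which does not come from the abelian variety. Its cohomology should be supported on a divisor. This case of the generalized Hodge conjecture was proved for general abelian fourfolds and fivefolds in \cite{IS} and \cite{ITW}, by means of Prym varieties.

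Our main result holds in all dimensions, and concerns the boundary of the moduli space. By \cite{AN} and \cite{Al}, a degenerating family of principally polarized abelian varieties of dimension $g$ has a canonical limit $(P,\Theta)$. It is built from a principally polarized abelian variety $(B,\Xi)$ of dimension $g-r$, a family of translates $\Xi_v$ of $\Xi$ indexed by a lattice $X$ of rank $r\geq1$, and the Delaunay decomposition of a Euclidean norm on $X_\R$. For a general norm all cells are simplices, and we then call $(P,\Theta)$ a \emph{simplicial theta pair} (Definition \ref{pair}).

\begin{thm}\label{main}
Let $(P,\Theta)$ be a simplicial theta pair over a perfect field. Then
$$(-1)^r[\Theta]\equiv[\Xi]-[B]+\LL\Big((2^r-2)[B]-\sum_{\pm e}[\Xi\cap\Xi_e]\Big)\mod\LL^2,$$
where $\pm e$ runs through the $2^r-1$ pairs of opposite vectors of $X$ for which the segment $[0,e]$ is a Delaunay cell.
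\end{thm}

\begin{cor}\label{cor}
Let $(P,\Theta)$, $(P',\Theta')$ be simplicial theta pairs of dimension $g$, whose abelian parts $(B,\Xi)$, $(B,\Xi')$ have the same underlying abelian variety.

{\rm(i)} $[\Theta]\equiv[\Theta']$ mod $\LL$ if and only if $[\Xi]\equiv[\Xi']$ mod $\LL$. This holds if $\Xi=\Xi'$. For $k$ algebraically closed, it also holds if $(B,\Xi)$ and $(B,\Xi')$ are products of Jacobians, for instance if $\dim B\leq3$.

{\rm(ii)} If $B=0$, then
\begin{equation}\label{toric}
[\Theta]\equiv[\Theta']\equiv(-1)^{g-1}\big(1-(2^g-2)\LL\big)\mod\LL^2 .
\end{equation}
\end{cor}

When every Delaunay simplex is unimodular, Theorem \ref{main} is a matter of cutting and pasting. In general, each simplex contributes motives attached to Jacobi sums, and these must be shown to be divisible by $\LL^2$. We deduce this from a parity property of Delaunay cells and from the Hodge conjecture for CM abelian varieties, proved in the recent preprint \cite{OA}. Theorem \ref{main} and its corollary depend on that preprint. The two theorems below do not.

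In the motivic proof of the Chevalley--Warning--Ax congruence \cite{BEL}, divisibility by $\LL$ is produced by rational curves. One might expect the components of a degenerate theta divisor to be covered by such curves, at least when $B=0$. This is far from true.

\begin{thm}\label{general}
For every $g\geq300$, there is a simplicial theta pair $(P,\Theta)$ of dimension $g$ over $\C$, with $B=0$, which is a limit of principally polarized abelian varieties, and such that $\Theta$ has an irreducible component of general type.
\end{thm}

We turn finally to abelian varieties over finite fields. Witt vector cohomology only sees slopes $<1$, hence congruences modulo $q$, and it is asked in \cite[\S1]{BBE} what can be said about higher slopes. For theta divisors there is indeed a second congruence. Let $\phi$ be the $q$-Frobenius endomorphism and, for $\Theta$ symmetric, set
$$N_\pm(\Theta)=|\{x\in\Theta(\overline\F_q)\ |\ \phi(x)=\pm x\}| .$$

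\begin{thm}\label{qsquare}
Let $A$ be an abelian variety of dimension $g\geq1$ over $\F_q$, with $q$ odd, and let $\Theta\subset A$ be a symmetric theta divisor, with arbitrary singularities. Set $\eps=(-1)^{g-1}$. Then
$$\frac{N_+(\Theta)+\eps N_-(\Theta)}2\equiv\eps\sum_{j\geq0}\Tr\big(\phi\,|\,H^{g-1-2j}\rig(A)\big)\mod q^2 .$$
In particular, for $g$ odd, the number of rational points of $\Theta/\{\pm1\}$ modulo $q^2$ depends only on the isogeny class of $A$.
\end{thm}

For smooth theta divisors of complex fivefolds, the Hodge theoretic counterpart is due to Izadi and Wang \cite{IW}. The proof combines Mazur's divisibility of Frobenius, in the form given by the Nygaard filtration, with a pole order computation in the spirit of Deligne and Dimca \cite{DD}.

Section \ref{Fermat} treats hypersurfaces whose Newton polytope is a simplex. Its result is a motivic form, for simplices, of the divisibility theorem of Adolphson and Sperber \cite{AS}. Theorem \ref{main} is proved in section \ref{Proof}, Theorem \ref{general} in section \ref{GT}, and Theorem \ref{qsquare} in section \ref{Finite}.

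\bigskip
\noindent\textit{Notations and conventions:} $DM(k)$ is the category of effective geometric motives with rational coefficients, and $M^c(Y)$ is the motive with compact supports (\cite{Vo1}, \cite{Ke}). It has localization triangles and a K\"unneth formula. Finite surjective radicial maps induce isomorphisms on it, and $M^c(Y/G)=M^c(Y)^G$ for a torsor $Y\to Y/G$ under a finite group. The Grothendieck ring of $DM(k)$ is that of effective Chow motives \cite{Bo}, and $[Y]$ is the class of $M^c(Y)$.

An object is \emph{divisible by $\LL^\kappa$} if it is isomorphic to $N(\kappa)[2\kappa]$ with $N\in DM(k)$. By the cancellation theorem \cite{Vo2}, these objects form a thick tensor ideal. Divisibility can be checked after a finite extension $f:\operatorname{Spec}k'\to\operatorname{Spec}k$, because $M$ is a direct summand of $f_\sharp f^*M$.

\section{Fermat motives and simplices}\label{Fermat}

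\subsection{}\label{ages}
Let $\alpha\in(\Q/\Z)^m$ satisfy $\sum\alpha_i=0$, and let $a_i\in[0,1[$ represent $\alpha_i$. The \emph{age} of $\alpha$ is the integer $\age(\alpha)=\sum a_i$.

Let $N$ be invertible in $k$, and assume that $k$ contains the $N$-th roots of unity. In the torus $\mathbb T=(\G_{\rm m})^m/\G_{\rm m}\subset\PP^{m-1}$, let
$$V=\{y\in\mathbb T\ |\ y_1^N+\cdots+y_m^N\neq0\}.$$
The group $G=\mu_N^m/\mu_N$ acts on $V$. Its characters are the maps $y\mapsto\prod y_i^{N\alpha_i}$, where $\alpha$ is as above and $N\alpha=0$. The set of multiples $t\alpha$, with $t$ prime to $N$, determines an idempotent $e_\alpha\in\Q[G]$. We write $M_\alpha$ for its image on a motive $M$ with an action of $G$.

\begin{prop}\label{fermat}
Assume that $\alpha\neq0$, and that $\age(t\alpha)>\kappa$ for all $t$ prime to $N$. Then $M^c(V)_\alpha$ is divisible by $\LL^\kappa$.
\end{prop}

The proof uses the following results over $\C$.

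a) The Chow motive of a Fermat hypersurface is a direct summand of a sum of Tate twists of motives of products of Fermat curves \cite{SK}, hence of CM abelian varieties. It is therefore finite dimensional, and its homologically trivial endomorphisms are nilpotent \cite{Ki}.

b) Let $Y\subset\PP^{m-1}$ be the Fermat hypersurface, and let $\alpha\neq0$. The $\alpha$-eigenspace of $H^*(Y,\C)$ is zero if some $\alpha_i$ vanishes. Otherwise it is a line in $H^{m-2}$, whose two Hodge indices are $\age(\alpha)-1$ and $\age(-\alpha)-1$ \cite[\S7]{De}.

c) Every effective polarizable Hodge structure of CM type is a Hodge substructure of the cohomology of a CM abelian variety \cite{Ab}.

d) Every rational Hodge class on a CM abelian variety is algebraic \cite[Theorem 1.1]{OA}.

The passage from the Hodge conjecture to its generalized form for CM abelian varieties, which we follow, is due to Hazama \cite{Ha} and Abdulali \cite{Ab}.

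\begin{proof}
The $N$-th power map $\mathbb T\to\mathbb T/G\cong\mathbb T$ induces an isomorphism on $M^c$, so that $M^c(\mathbb T)_\alpha=0$. It is thus enough to treat $M^c(Y\cap\mathbb T)_\alpha$.

For $J\subset\{1,\ldots,m\}$, let $Y_J\subset Y$ be defined by $y_i=0$ for $i\notin J$. By localization and induction on the strata, $M^c(Y\cap\mathbb T)_\alpha$ lies in the triangulated subcategory generated by the $M^c(Y_J)_\alpha$. The group $G$ acts on $Y_J$ through $\mu_N^J/\mu_N$. Hence $M^c(Y_J)_\alpha=0$ unless $\alpha_i=0$ for all $i\notin J$, and in that case dropping these coordinates does not change the ages. We are reduced to proving that the Chow motive $Q=M^c(Y)_\alpha$ is divisible by $\LL^\kappa$.

Suppose first that $k=\C$. By a) and b), $H^*(Q)(\kappa)$ is an effective Hodge structure of CM type. By c) and semisimplicity, it is a direct summand of $H^*(C)$ for a CM abelian variety $C$. By a) and d), the inclusion and the projection are induced by morphisms of Chow motives
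$$Q\xrightarrow{\ u\ }M^c(C)(\kappa)[2\kappa]\xrightarrow{\ v\ }Q .$$
The endomorphism $vu-1$ is homologically trivial, hence nilpotent. So $vu$ is invertible, and after changing $v$ we may assume that $vu=1$.

The variety $C$ is defined over $\overline\Q$. Spreading out the cycles $u$, $v$ and the rational equivalence $vu=e_\alpha$, and specializing, we obtain the same identity over $\overline\Q$. At a place above a prime $p\nmid N$, both $Y$ and $C$ have good reduction, the latter because it has complex multiplication. Specialization of cycles commutes with composition of correspondences \cite[20.3]{Fu}, so the identity also holds over $\overline\F_p$. In all cases, after a finite extension of $k$, the motive $Q$ is a direct summand of a motive divisible by $\LL^\kappa$.
\end{proof}

\subsection{}\label{simplex}
Let $X$ be a lattice, and let $\sigma\subset X_\R$ be a simplex with vertices $v_1,\ldots,v_m\in X$. Let $X'_\sigma$ be the subgroup generated by the $v_i-v_j$, let $X_\sigma=X\cap(X'_\sigma)_\R$, and let $T_\sigma$ be the split torus with character group $X_\sigma$. An element of $X_\sigma$ is uniquely of the form $\sum\xi_iv_i$ with $\xi_i\in\Q$ and $\sum\xi_i=0$. Reducing the $\xi_i$ modulo $\Z$ embeds $X_\sigma/X'_\sigma$ in $(\Q/\Z)^m$. Thus every element of $X_\sigma/X'_\sigma$ has an age.

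Let $H_m=\{u\in\mathbb T\ |\ \sum u_i\neq0\}$. Then $H_1$ is a point and $\mathbb T\setminus H_m\cong H_{m-1}$, so that $[H_m]=(\LL-1)^{m-1}-[H_{m-1}]$. By induction,
\begin{equation}\label{hm}
[H_m]\equiv(-1)^{m-1}\Big(m-\binom m2\LL\Big)\mod\LL^2 .
\end{equation}

\begin{thm}\label{relative}
Assume that all non zero elements of $X_\sigma/X'_\sigma$ have age $>\kappa$. Let $S$ be a separated $k$-scheme of finite type, let $c_1,\ldots,c_m$ be units on $S$, and let $U\subset S\times T_\sigma$ be the open subset where $\sum c_ix^{v_i-v_1}\neq0$. Then there is a finite morphism $U\to S\times H_m$ such that the cone of $M^c(U)\to M^c(S\times H_m)$ is divisible by $\LL^\kappa$. In particular,
$$[U]\equiv[S]\,[H_m]\mod\LL^\kappa .$$
\end{thm}

\begin{proof}
The inclusion $X'_\sigma\subset X_\sigma$ gives an isogeny $\pi:T_\sigma\to\mathbb T$, with coordinates $u_i=x^{v_i-v_1}$. The scheme $U$ is the inverse image of $U'=\{\sum c_iu_i\neq0\}$, and multiplication by $c=(c_i)\in\mathbb T(S)$ identifies $U'$ with $S\times H_m$. This defines the morphism.

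In characteristic $p$, we may replace $X_\sigma$ by the inverse image of the prime to $p$ part of $X_\sigma/X'_\sigma$, since this changes $U$ by a finite surjective radicial map. So we may assume that $N=|X_\sigma/X'_\sigma|$ is invertible in $k$. After a finite extension, we may also assume that $\mu_N\subset k$. Then $U\to U'$ is a torsor under the finite group $\Gamma=\ker\pi$. Hence $M^c(U)=M^c(U')\oplus R(U)$, where $R(-)$ denotes the sum of the non trivial isotypic components for $\Gamma$. We must show that $R(U)$ is divisible by $\LL^\kappa$.

Let $S'\to S$ be the finite \'etale Galois cover parametrizing the liftings of $c$ through $\pi$. Then $R(U)$ is a direct summand of $R(U\times_SS')$, where $\Gamma$ acts on the factor $U$. Translation by the tautological lifting is a $\Gamma$-equivariant isomorphism $U\times_SS'\cong S'\times\pi^{-1}(H_m)$. Therefore
$$R(U\times_SS')\cong M^c(S')\otimes R(\pi^{-1}(H_m)).$$
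Finally, the inclusions $X'_\sigma\subset X_\sigma\subset\frac1NX'_\sigma$ factor the $N$-th power map of $\mathbb T$ through $\pi$. They exhibit $\pi^{-1}(H_m)$ as the quotient of the scheme $V$ of \ref{ages} by the subgroup of $G$ orthogonal to $X_\sigma/X'_\sigma$. Thus $R(\pi^{-1}(H_m))$ is a direct sum of motives $M^c(V)_\alpha$, with $\alpha$ a non zero element of $X_\sigma/X'_\sigma$. Proposition \ref{fermat} applies to each of them.
\end{proof}

\section{Proof of the main theorem}\label{Proof}

\subsection{}\label{delaunay}
Let $X$ be a lattice of rank $r\geq1$, with a Euclidean norm on $X_\R$. For $z\in X_\R$, let $\sigma(z)$ be the convex hull of the points of $X$ nearest to $z$. The polytopes $\sigma(z)$ are the cells of an $X$-invariant polyhedral decomposition $\sD$ of $X_\R$, the \emph{Delaunay decomposition}, whose set of vertices is $X$. By Voronoi's reduction theory, the norms for which $\sD$ is a triangulation form a dense open set (see \cite[\S1]{AN}).

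\begin{defn}\label{pair}
Let $\sD$ be a Delaunay triangulation, let $\Xi$ be a theta divisor on an abelian variety $B$ over $k$, and let $b:X\to B(k)$ be a homomorphism. Set $\Xi_v=\Xi+b(v)$. If $B=0$, then $\Xi$ is empty. A \emph{simplicial theta pair} with these data is a projective $k$-scheme $P$ with an effective Cartier divisor $\Theta$, such that:

a) $P$ is a disjoint union of locally closed subschemes $O_\sigma$, indexed by representatives $\sigma$ of $\sD/X$, and $O_\sigma$ is a $T_\sigma$-torsor over $B$.

b) Locally on $B$, in a trivialization of this torsor, $\Theta\cap O_\sigma$ has an equation $\sum_ic_ix^{v_i-v_1}=0$, where the $v_i$ are the vertices of $\sigma$ and $c_i$ is a local equation of $\Xi_{v_i}$.
\end{defn}

Over an algebraically closed field, a) and b) are the orbit decomposition and the equation of the theta divisor for the limits constructed in \cite{AN} and \cite{Al}, whenever the Delaunay decomposition is simplicial. Every Delaunay triangulation occurs for such a limit with $B=0$. We use nothing else about these limits.

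The link with section \ref{Fermat} is provided by the following lemma, whose first assertion goes back to Voronoi.

\begin{lem}\label{parity}
Let $\sD$ be a Delaunay triangulation.

{\rm(i)} Taking midpoints is a bijection from the set of edges of $\sD$ to $\frac12X\setminus X$. In particular, there are $2^r-1$ edges modulo $X$.

{\rm(ii)} For any $\sigma\in\sD$, every non zero element of $X_\sigma/X'_\sigma$ has age at least $3$.
\end{lem}

\begin{proof}
Let $z\in\frac12X$. The isometry $x\mapsto2z-x$ preserves $X$ and fixes $z$, so $\sigma(z)$ is symmetric about $z$. A centrally symmetric simplex has dimension at most $1$. Hence $z$ is a vertex or the midpoint of an edge. As the relative interiors of the cells are disjoint, (i) follows.

Let $\alpha\neq0$ be the class of $\sum\xi_iv_i\in X_\sigma$, and let $a_i\in[0,1[$ be congruent to $\xi_i$. Then $x=\sum a_iv_i$ belongs to $X$. If $\age(\alpha)=1$, then $x$ is a lattice point of $\sigma$, hence a vertex, and some $a_i$ equals $1$. This is impossible. If $\age(\alpha)=2$, then $x/2\in\sigma\cap\frac12X$. It is a vertex or the midpoint of an edge, and this vertex or edge is a face of $\sigma$. The barycentric coordinates $a_i/2$ therefore lie in $\frac12\Z$. So all the $a_i$ are integers, which contradicts $\alpha\neq0$.
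\end{proof}

\subsection{}\textit{Proof of Theorem \ref{main}.}
Let $\sigma\in\sD$ have dimension $d$. Partition $B$ into finitely many reduced locally closed subschemes $S$, over each of which \ref{pair}~b) holds with every $c_i$ either invertible or zero. Fix such an $S$, and let $\tau$ be the face of $\sigma$ spanned by the $m$ vertices whose coefficient is invertible.

Assume that $m\geq1$. The subgroup $X_\tau$ is saturated in $X_\sigma$, so that $T_\sigma\cong T_\tau\times(\G_{\rm m})^{d+1-m}$, and up to a monomial the equation of $\Theta$ involves only the first factor. By Lemma \ref{parity} (ii), Theorem \ref{relative} applies to $\tau$ with $\kappa=2$. Using \eqref{hm}, we find that the part of $O_\sigma\setminus\Theta$ above $S$ has class congruent modulo $\LL^2$ to
$$[S](\LL-1)^{d+1-m}[H_m]\equiv(-1)^d[S]\Big(m-\Big(m(d+1-m)+\binom m2\Big)\LL\Big).$$
The right hand side also gives the correct value $0$ when $m=0$. The integer $m(d+1-m)+\binom m2$ is the number of edges of $\sigma$ having at least one end in $\tau$. Summing over $S$, we get
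\begin{equation}\label{cell}
[O_\sigma\setminus\Theta]\equiv(-1)^d\Big(\sum_{v}[B\setminus\Xi_v]-\LL\sum_{[v,w]}[B\setminus(\Xi_v\cap\Xi_w)]\Big),
\end{equation}
where $v$ runs through the vertices and $[v,w]$ through the edges of $\sigma$. Each term depends only on the vertex or edge modulo $X$.

For any $\tau\in\sD$, the open star of $\tau$ is homeomorphic to $\R^r$. Taking its Euler characteristic with compact supports gives
\begin{equation}\label{star}
\sum_{\sigma\supset\tau}(-1)^{\dim\sigma}=(-1)^r .
\end{equation}
Since $X$ acts freely on $\sD$, we can sum \eqref{cell} over $\sD/X$ and exchange the two summations. By \eqref{star}, the result is
\begin{equation}\label{open}
[P\setminus\Theta]\equiv(-1)^r\Big([B\setminus\Xi]-\LL\sum_{\pm e}[B\setminus(\Xi\cap\Xi_e)]\Big)\mod\LL^2 .
\end{equation}

It remains to compute $[P]$. Write $d=\dim\sigma$, and let the following sums run over $\sD/X$. We have $\sum(-1)^d=\chi(X_\R/X)=0$, while \eqref{star} applied to a vertex gives $\sum(-1)^d(d+1)=(-1)^r$. Hence
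$$[P]=[B]\sum(\LL-1)^d\equiv[B]\sum(-1)^d(1-d\,\LL)=-(-1)^r\LL[B]\mod\LL^2 .$$
Subtracting \eqref{open} and using Lemma \ref{parity} (i), we obtain the theorem. \hfill$\Box$

\subsection{}\textit{Proof of Corollary \ref{cor}.}
Assertion (ii) and the equivalence in (i) follow at once from the theorem. The case of Jacobians is classical, and we recall the argument.

Let $n=\dim B$, and let $h_i(B)=\operatorname{Sym}^ih_1(B)$ be the K\"unneth components of the motive of $B$. For $i>n$, $h_i(B)$ is divisible by $\LL$ \cite{Ku}. It suffices to prove that $[B\setminus\Xi]\equiv[h_n(B)]$ mod $\LL$, because the right hand side does not involve $\Xi$. Modulo $\LL$, both sides are multiplicative under products, so we may assume that $(B,\Xi)$ is the Jacobian of a curve $C$. The Abel maps $\operatorname{Sym}^nC\to B$ and $\operatorname{Sym}^{n-1}C\to\Xi$ are surjective, and are projective bundles over suitable strata. Therefore
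$$[B\setminus\Xi]\equiv[\operatorname{Sym}^nC]-[\operatorname{Sym}^{n-1}C]=[\operatorname{Sym}^n(h_1(B)\oplus\LL)]\equiv[h_n(B)].$$
For $n\leq3$, every principally polarized abelian variety is a product of Jacobians \cite{OU}. \hfill$\Box$

\section{Components of general type}\label{GT}

Delaunay simplices of superexponential volume were found by Santos, Sch\"urmann and Vallentin \cite{SSV}. We need a simplex whose barycentre is at lattice distance $>1$ from every rational supporting hyperplane, and we obtain it by counting.

\begin{lem}\label{count}
Let $g\geq300$, $n=g+1$, and let $\ell$ be a prime with $4^n<\ell<2\cdot4^n$. There exists $\alpha\in\F_\ell^n$ with $\sum\alpha_i=0$ such that:

{\rm(i)} If $w\in\Z^n$ satisfies $\min w_i=0$ and $0<\sum w_i\leq n$, then $\sum w_i\alpha_i\neq0$.

{\rm(ii)} If $y\in\Z^n$ satisfies $\sum y_i=\ell$ and $\sum y_i^2\leq\ell^2$, then $y$ is not congruent modulo $\ell$ to a non zero multiple of $\alpha$.
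\end{lem}

\begin{proof}
Choose $\alpha$ uniformly among the $\ell^g$ vectors of sum zero. A vector $w$ as in (i) is not constant modulo $\ell$, so it violates (i) with probability $1/\ell$. There are at most $\binom{2n}n\leq4^n/2$ such vectors. Thus (i) fails with probability $<1/2$.

A vector $y$ as in (ii) is determined by its first $g$ coordinates, which form a point of $\Z^g$ in the ball of radius $\ell$. The unit ball of $\R^g$ has volume at most $(2\pi e/g)^{g/2}$. Surrounding each point by a unit cube, we see that the number of such $y$ is at most
$$(2\pi e/g)^{g/2}(\ell+\sqrt g/2)^g\leq2(2\pi e/g)^{g/2}\ell^g .$$
Each of them excludes fewer than $\ell$ values of $\alpha$. Since $32\pi e<274$, condition (ii) fails with probability at most
$$2\ell(2\pi e/g)^{g/2}\leq16(32\pi e/g)^{g/2}\leq16(274/300)^{150}<1/2 .\qedhere$$
\end{proof}

\subsection{}\textit{Proof of Theorem \ref{general}.}
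Choose $\ell$ by Bertrand's postulate and $\alpha$ as in Lemma \ref{count}. Note that $\alpha\neq0$ by (i). Lift $\alpha$ to $\tilde\alpha\in\Z^n$, and set
$$\Lambda=\Z^n+\Z\,\tilde\alpha/\ell,\qquad X=\{x\in\Lambda\ |\ \textstyle\sum x_i=0\}.$$
Let $e_1,\ldots,e_n$ be the standard basis. Taking $e_1$ as origin, we identify $X_\R$ with the affine hyperplane $E=\{\sum x_i=1\}$, and $X$ with $\Lambda\cap E$. Let $\sigma\subset E$ be the simplex with vertices $e_1,\ldots,e_n$, and let $z$ be its barycentre.

Let $x\in\Lambda\cap E$ satisfy $\sum x_i^2\leq1$. By \ref{count} (ii), applied to $y=\ell x$, we have $x\in\Z^n$, so $x$ is one of the $e_i$. As $|x-z|^2=\sum x_i^2-1/n$ on $E$, this shows that $\sigma=\sigma(z)$ is a Delaunay cell for the standard norm. All other lattice points lie strictly outside the sphere circumscribed about $\sigma$, and this remains true for nearby norms. By \ref{delaunay}, $\sigma$ is therefore a cell of a Delaunay triangulation. Let $(P,\Theta)$ be a limit of principally polarized abelian varieties with this triangulation and $B=0$. After a translation, the open subset $\Theta\cap O_\sigma$ of $\Theta$ is
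$$Z=\Big\{\sum x^{e_i-e_1}=0\Big\}\subset T_\sigma .$$

We show that $Z$ is irreducible and of general type. The criterion which follows is that of the Fine interior (see \cite{Ba}). Let $Y$ be a smooth projective toric compactification of $T_\sigma$ whose fan refines the normal fan of $\sigma$. For each face of $\sigma$, the corresponding truncation of the equation defines a smooth or empty hypersurface, since it is an \'etale cover of a hyperplane section of a torus. Hence the closure $\overline Z\subset Y$ is smooth, and belongs to the base point free linear system with polytope $\sigma$ \cite{Kh}. This system is big and $g\geq2$, so $\overline Z$ is connected.

We have
$$\Hom(X,\Z)=\{w\in\Z^n\ |\ \textstyle\sum w_i\alpha_i=0\}/\Z(1,\ldots,1).$$
Represent the primitive generator of each ray $\rho$ of the fan by the vector $w^\rho$ with $\min_iw^\rho_i=0$. The function $x\mapsto w^\rho\cdot x$ then has minimum $0$ on $\sigma$. As $-K_Y$ is the sum of the toric divisors, the polytope of $K_Y+\overline Z$ is
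$$\{x\in E\ |\ w^\rho\cdot x\geq1\text{ for all }\rho\}.$$
By \ref{count} (i), $w^\rho\cdot z=\frac1n\sum_iw^\rho_i>1$ for all $\rho$. So this polytope has non empty interior. The monomial sections of a large multiple of $K_Y+\overline Z$ therefore define an immersion of $T_\sigma$ into a projective space. By adjunction, they restrict to pluricanonical forms on $\overline Z$ which define an immersion of $Z$. \hfill$\Box$

\begin{rmks}
(i) In this example $X_\sigma/X'_\sigma\cong\Z/\ell$, and all $\alpha_i$ are non zero by \ref{count} (i). Thus the single cell $\sigma$ contributes a Fermat motive of weight $g-1$ and rank $\ell-1\geq4^{g+1}$.

(ii) For this $\Theta$, congruence \eqref{toric} is false in the Grothendieck ring of varieties, even modulo $\LL$. Indeed, the quotient of that ring by $\LL$ is the free abelian group on the stable birational classes \cite{LL}. The variety $\overline Z$ is not uniruled, so it is not stably birational to a variety of smaller dimension. Its class therefore occurs in the class of $\Theta$ with a positive coefficient.
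\end{rmks}

\section{Congruences over finite fields}\label{Finite}

In this section $k=\F_q$, with $q=p^a$ and $p$ odd, and $W=W(k)$. We denote by $F$ the action of the absolute Frobenius on cohomology, so that $\phi=F^a$.

\subsection{}\label{nygaard}
Let $Y$ be a local complete intersection of finite type over $k$. The second step of the Nygaard filtration \cite[\S8.2, Theorem 8.14]{BMS} is a complex $\sN^2(Y)$ with two morphisms
$$\iota,F_2:\sN^2(Y)\to R\Gamma\cris(Y/W),\qquad F\circ\iota=p^2F_2 .$$
As a complex of $\Z_p$-modules, the cone of $\iota$ has a filtration with graded pieces
\begin{equation}\label{graded}
R\Gamma(Y,\sO_Y),\qquad R\Gamma(Y,\sO_Y),\qquad R\Gamma(Y,L_{Y/k})[-1].
\end{equation}
These data are obtained from morphisms of sheaves on the quasisyntomic site. We may therefore pass to the fibre of a restriction map, or to an eigenspace of an involution. In each of these situations, if the cone of $\iota$ has no cohomology in degree $i$, then $H^i(\iota)$ is surjective, and hence $F(H^i)\subset p^2H^i$.

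Crystalline cohomology of a singular scheme need not be finitely generated. The next lemma transfers such estimates to rigid cohomology.

\begin{lem}\label{lattice}
For a projective $k$-scheme $Y$, there is a functorial $W$-linear map $\rho:H^i\cris(Y/W)\to H^i\rig(Y)$, commuting with $F$, whose image is a lattice.
\end{lem}

\begin{proof}
Berthelot \cite[1.9]{Be} defines a natural morphism $c$ from rigid cohomology to crystalline cohomology tensored with $\Q$. It is an isomorphism for smooth proper schemes. It is defined on complexes, and so extends to simplicial schemes (cf.\ \cite[\S\S4--5]{BBE}). Let $Y_\bullet\to Y$ be a proper hypercovering by smooth projective schemes, which exists by de Jong's theorem. Then $H^i\rig(Y)\cong H^i\rig(Y_\bullet)$ by \cite{Ts}. We define $\rho$ as the composition
$$H^i\cris(Y/W)\to H^i\cris(Y_\bullet/W)\to H^i\cris(Y_\bullet/W)\otimes\Q\cong H^i\rig(Y).$$
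Any two hypercoverings are dominated by a third, so $\rho$ is independent of $Y_\bullet$ and functorial. Its image is finitely generated, because $H^i\cris(Y_\bullet/W)$ is. The image spans $H^i\rig(Y)$, because the naturality of $c$ gives $(\rho\otimes\Q)\circ c=\mathrm{Id}$.
\end{proof}

Let now $(A,\Theta)$ be as in Theorem \ref{qsquare}, and let $\sI\subset\sO_A$ be the ideal of $\Theta$. A superscript $\eps$ denotes the summand on which the involution $[-1]$ acts by $\eps=(-1)^{g-1}$.

\begin{lem}\label{coherent}
Let $E$ be the fibre of $R\Gamma(A,\Omega^1_A)\to R\Gamma(\Theta,L_{\Theta/k})$.

{\rm(i)} $R\Gamma(A,\sI)^\eps=R\Gamma(A,\sI^2)^\eps=0$.

{\rm(ii)} $H^i(E)^\eps=0$ for $i\neq g$, and $H^g(E)^\eps\to H^g(A,\Omega^1_A)$ is an isomorphism.

{\rm(iii)} $H^i(\Theta,L_{\Theta/k})^\eps=0$ for $i\geq g-1$.
\end{lem}

\begin{proof}
We may extend scalars to $\overline k$. We first recall why all functions in $H^0(A,\sO_A(2\Theta))$ are even. The divisors $(\Theta+x)+(\Theta-x)$, for $x\in A$, form a connected family of fixed points of $[-1]$ in $|2\Theta|$. They therefore lie in a single eigenspace. Their span is stable under translation by $A[2]$, so it is all of $|2\Theta|$, by the irreducibility of the action of the theta group \cite[\S1]{Mu1}. Thus $[-1]$ acts by a scalar, and this scalar is $1$ since the constant function is fixed.

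For $m\geq1$, $R\Gamma(A,\sI^m)$ is concentrated in degree $g$ \cite[\S16]{Mu2}, where it is dual to $H^0(A,\omega_A(m\Theta))$. For $m=1,2$, the involution acts on this space by $(-1)^g=-\eps$. This proves (i).

As $L_{\Theta/k}$ is the cone of $\sI/\sI^2\to\Omega^1_A|_\Theta$, there is an equivariant distinguished triangle
$$R\Gamma(A,\Omega^1_A\otimes\sI)\to E\to R\Gamma(A,\sI/\sI^2)\xrightarrow{+1}.$$
By (i), the third term has no $\eps$-part. The first term is $H^0(A,\Omega^1_A)\otimes H^g(A,\sI)$, placed in degree $g$, and $[-1]$ acts on it by $\eps$. The map $H^g(A,\sI)\to H^g(A,\sO_A)$ is bijective, because $h^0(A,\sO_A(\Theta))=1$. This gives (ii).

Assertion (iii) is clear for $i\geq g$, since $\dim\Theta=g-1$ and $L_{\Theta/k}$ lies in degrees $\leq0$. By (ii), $H^{g-1}(\Theta,L_{\Theta/k})^\eps$ is a quotient of $H^{g-1}(A,\Omega^1_A)^\eps$. The latter is zero, as $[-1]$ acts on $H^{g-1}(A,\Omega^1_A)$ by $(-1)^g$.
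\end{proof}

\subsection{}\textit{Proof of Theorem \ref{qsquare}.}
The trace formula \cite{ELS}, applied to $\Theta$ and to its quadratic twist by $[-1]$, gives
\begin{equation}\label{trace}
\frac{N_+(\Theta)+\eps N_-(\Theta)}2=\sum_i(-1)^i\Tr\big(\phi\,|\,H^i\rig(\Theta)^\eps\big).
\end{equation}
The scheme $A\setminus\Theta$ is smooth and affine, so its rigid cohomology with compact supports vanishes in degrees $<g$ (see \cite[\S1]{BBE}). Hence $H^i\rig(A)\to H^i\rig(\Theta)$ is bijective for $i\leq g-2$ and injective for $i=g-1$.

Let $i\geq g$. By \eqref{graded} and Lemma \ref{coherent} (iii), the $\eps$-part of the cone of $\iota$ for $\Theta$ has no cohomology in degree $i$. So $F$ maps $H^i\cris(\Theta/W)^\eps$ into $p^2H^i\cris(\Theta/W)^\eps$. By Lemma \ref{lattice}, $H^i\rig(\Theta)^\eps$ contains a lattice $M$ with $\phi(M)\subset q^2M$. The corresponding term of \eqref{trace} therefore lies in $q^2W$.

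Let $C$ be the fibre of $R\Gamma\cris(A/W)\to R\Gamma\cris(\Theta/W)$. The cone of $\iota$ for $C$ has graded pieces $R\Gamma(A,\sI)$, $R\Gamma(A,\sI)$ and $E[-1]$. By Lemma \ref{coherent} (i) and (ii), its $\eps$-part is concentrated in degree $g+1$. Hence
$$F(H^g(C)^\eps)\subset p^2H^g(C)^\eps .$$
Since $H^g\cris(A/W)^\eps=0$, the module $H^g(C)^\eps$ is the cokernel of $H^{g-1}\cris(A/W)\to H^{g-1}\cris(\Theta/W)^\eps$. By Lemma \ref{lattice}, it maps onto a lattice in $H^{g-1}\rig(\Theta)^\eps/H^{g-1}\rig(A)$. The trace of $\phi$ on this quotient thus lies in $q^2W$ as well.

Modulo $q^2W$, the right hand side of \eqref{trace} is therefore equal to
$$\sum_{i\leq g-1}(-1)^i\Tr\big(\phi\,|\,H^i\rig(A)^\eps\big)=\eps\sum_{j\geq0}\Tr\big(\phi\,|\,H^{g-1-2j}\rig(A)\big).$$
This number and the left hand side of \eqref{trace} are integers, which proves the congruence. For $g$ odd, the left hand side of \eqref{trace} is the number of rational points of $\Theta/\{\pm1\}$. \hfill$\Box$

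\end{document}
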